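\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\ini{\textnormal{in}}
\def\cE{\mathcal{E}}\def\cG{\mathcal{G}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}\def\cX{\mathcal{X}}

\begin{document}

\title{Tightness without symmetry for 2D aggregation-diffusion equations with short-range attraction, and its failure in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study aggregation-diffusion equations with porous medium exponent $1<m<2$ and an attraction force of order $r^{-\alpha}$ at large distance, where $\alpha>1+d(m-1)$. In this range diffusion dominates attraction at large scales. We assume no symmetry. In every dimension $d\ge2$ we show that a bounded solution either tends to zero or forms exactly one cluster, which approaches the set of steady states. What happens to the remaining mass depends on the dimension. In 2D, negative initial energy gives a uniform bound on the logarithmic moment about the cluster. The cluster therefore collects all the mass, however large $\alpha$ is. For $d\ge3$ this is false, and we give an explicit condition on the initial data under which a positive amount of mass escapes to infinity.
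\end{abstract}

\section{Introduction}

We consider the large time behavior of the aggregation-diffusion equation
\begin{equation}\label{eq0}
\partial_t\rho=\Delta(\rho^m)+\nabla\cdot(\rho\,\nabla W*\rho),\qquad x\in\R^d,\quad d\ge2,
\end{equation}
for a probability density $\rho(t,x)$. The potential $W=W(r)$, $r=|x|$, is attractive, $W'(r)>0$, and the diffusion with $m>1$ describes local repulsion. We refer to the survey \cite{CCY} for the applications to swarming and chemotaxis. The equation dissipates the energy
\begin{equation}
E[\rho]=\frac1{m-1}\int\rho^m\rd x+\frac12\int\rho\,W*\rho\rd x
\end{equation}
at the rate
\begin{equation}\label{D}
D=\int\rho|v|^2\rd x,\qquad \rho v:=-\nabla\rho^m-\rho\,\nabla W*\rho .
\end{equation}
A \emph{steady state} is a bounded integrable density with $\rho v=0$. Steady states are radially decreasing up to translation \cite{CHVY}, and their existence is studied in \cite{Bed,Kaib}. For a given mass they are unique if $m\ge2$, while uniqueness can fail for $1<m<2$ \cite{DYY}.

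The main obstacle to proving convergence to a steady state is \emph{tightness}: one has to show that no mass is lost at infinity. The energy does not give this for \emph{weakly confining} potentials, which are those bounded at infinity. Carrillo, Craig and Yao \cite{CCY} pose it as an open problem to find the conditions on $W$ that separate confinement from spreading.

Convergence is known for radial solutions with Newtonian-type attraction \cite{KY} and for general solutions with the 2D Newtonian potential \cite{CHVY}. In 1D, exponential convergence was recently obtained for $m>2$ and potentials that grow at infinity \cite{Deng}. The works closest to ours are those of Shu, who treats general weakly confining potentials with $W'(r)\gtrsim r^{-\alpha}$. He proves convergence for even solutions in 1D when $m>\max\{2,\alpha\}$ \cite{S1D}. In 2D he proves a uniform bound on the logarithmic moment of \emph{radial} solutions of sub-critical energy, when $\alpha<3$ and $m>(\alpha+1)/2$ \cite{S2D}. The tightness of non-radial solutions is left open there.

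The condition $m>(\alpha+1)/2$ has a simple meaning. A cloud of size $L$ has pressure $L^{-d(m-1)}$ and sits in a potential well of depth $L^{1-\alpha}$. So attraction holds a large cloud together when $m>1+(\alpha-1)/d$. The present paper is about the opposite range,
\begin{equation}\label{range}
1<m<2,\qquad m<1+\frac{\alpha-1}{d}.
\end{equation}
It contains all $1<m<2$ as soon as $W$ is integrable. In this range steady states exist if the attraction is strong enough \cite{Kaib}. Spreading solutions are also known for rapidly decaying kernels \cite{Bed2}, and simulations indicate that steady states have a limited basin of attraction \cite{BFH}. To our knowledge, the behavior of large solutions has not been described for general potentials, even under radial symmetry. We prove the following, without symmetry assumptions.
\begin{itemize}
\item In any dimension $d\ge2$, at most one cluster survives as $t\to\infty$ (Theorem \ref{thm1}).
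\item In 2D, negative energy implies tightness up to translation, and all the mass converges to the set of steady states (Theorem \ref{thm2}). Thus in the plane attraction need not dominate at large scales.
\item For $d\ge3$ tightness fails, even for radial, compactly supported data with negative energy (Theorem \ref{thm3}).
\end{itemize}

The reason for this dichotomy is that a compactly supported cluster acts on the rest of the mass as an absorbing hole, and diffusion is recurrent only in the plane. The same mechanism is known for the porous medium equation in exterior domains \cite{BQV,GG}. From \cite{S2D} we take the idea of bounding a logarithmic moment by a time integral of the density over a fixed annulus. Two new difficulties appear.
\begin{itemize}
\item Without symmetry the solution may split into several clusters. The splitting itself is of concentration-compactness type \cite{Lions}; see \cite{FP} for semilinear heat equations. Some clusters may have unbounded support and exchange mass with their surroundings, and then the dissipation does not control their motion. We bound the time integral of the pressure around them by a subharmonic test function and an induction on scales. This shows that the clusters follow an attractive particle system, which must have a collision, as in \cite{CDFLS}.
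\item For non-radial solutions, the interaction within the mass far from the cluster contributes to the logarithmic moment with no definite sign. So there is no substitute for the radial contraction property of \cite{S2D}. We use a strictly superharmonic test function instead. The diffusion then absorbs this interaction where the density is low, and the dissipation controls the rest.
\end{itemize}

We do not treat $m\ge 1+(\alpha-1)/d$ or $m\ge2$. In particular we say nothing about non-radial solutions in the range of \cite{S2D}. We also do not show that the position of the cluster converges.

Section 2 states the results and proves Theorem \ref{thm2} from two estimates involving the dissipation rate. Section 3 collects some lemmas, and Section 4 proves Theorem \ref{thm1}. The two estimates are proved in Section 5, and Theorem \ref{thm3} in Section 6.

\section{The main results}

The letters $C$ and $c$ denote positive constants, which may depend on $W$, $m$, $d$ and the solution, but not on time. Relations involving $v$, $D$ or a time derivative hold for almost every $t$.

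\subsection{Assumptions}

\begin{itemize}
\item {\bf (A1)} $W\in C^1(0,\infty)$ satisfies $W'>0$, and for some $\alpha>1$,
\[
W'(r)\le Cr^{1-d}\quad(r\le1),\qquad W'(r)\le Cr^{-\alpha}\quad(r\ge1).
\]
We normalize $W(\infty)=0$, so that $W<0$.
\item {\bf (A2)} Either $W'(r)\ge cr^{-\alpha}$ for $r\ge1$, or the solution is radially symmetric.
\item {\bf (A3)} $m$ satisfies \eqref{range}.
\item {\bf (A4)} $\rho\ge0$ is a bounded weak solution of mass 1 with initial data $\rho_\ini$. That is, $\rho\in C([0,\infty);L^1)\cap L^\infty((0,\infty)\times\R^d)$, $\rho^m\in L^2_{loc}([0,\infty);H^1)$, equation \eqref{eq0} holds in distributions, and
\[
E[\rho(t)]+\int_0^tD\le E[\rho_\ini]\qquad\text{for all }t\ge0 .
\]
\item {\bf (A5)} $E[\rho_\ini]<0$.
\end{itemize}

Some comments are in order.
\begin{itemize}
\item An example is $W=-A(1+r^2)^{(1-\alpha)/2}$. Any given bounded initial datum satisfies {\bf (A5)} when $A$ is large.
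\item {\bf (A2)} is used only to exclude two or more clusters. For radial solutions our results cover Gaussian, Morse and Bessel kernels. For non-radial solutions they cover these kernels only if there is known to be at most one cluster.
\item Solutions as in {\bf (A4)} are constructed in \cite{BRB,BR}, for kernels with some more smoothness and data with finite second moment. They are bounded for all time if $m>2-2/d$, which is always the case in 2D, or if $W'$ is bounded \cite{KZ}.
\item {\bf (A5)} is the sub-critical condition of \cite{S2D}. It is not needed for the alternative in Theorem \ref{thm1} or for Theorem \ref{thm3}.
\end{itemize}

We use the notation
\[
\beta=\alpha-1,\quad q=\frac m{m-1}>2,\quad \nu=\frac{\beta}{m-1}-d>0,\quad p=q\rho^{m-1},\quad\psi=W*\rho .
\]
By {\bf (A3)} we can fix $\kappa>0$ with $b:=d(m-1+\kappa)<\min\{d,\beta\}$. Then $m+\kappa<2$ and
\begin{equation}\label{G}
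|W(x)|+|x||\nabla W(x)|\le CG(x),\qquad G(x):=|x|^{-b}+|x|^{1-d}\chi_{|x|\le1}.
\end{equation}
The functions $\psi$ and $|\nabla W|*\rho$ are bounded. Hence $E$ is bounded below, and
\begin{equation}\label{Dint}
\int_0^\infty D\rd t<\infty,\qquad \|\rho v\|_{L^1}\le\sqrt D .
\end{equation}
For a test function $u(t,x)$ we have
\begin{equation}\label{test}
\frac{\rd}{\rd t}\int u\rho=\int\partial_tu\,\rho+\int\nabla u\cdot\rho v,\qquad
\int\nabla u\cdot\rho v=\int\Delta u\,\rho^m-\int\rho\,\nabla u\cdot\nabla\psi .
\end{equation}
The first identity holds if $u$ is Lipschitz in $x$, absolutely continuous in $t$, and $\int|u|\rho<\infty$. The second holds if $\nabla u$ and $\nabla^2u$ are bounded. In double integrals, $\rho\rho'$ stands for $\rho(x)\rho(x')\rd x\rd x'$.

\subsection{The main results}

\begin{theorem}\label{thm1}
Assume {\bf (A1)}--{\bf (A4)}. Then one of the following holds.
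\begin{itemize}
\item[(i)] $\|\rho(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\item[(ii)] There is a continuous curve $y(t)$ such that $\{\rho(t,y(t)+\cdot)\}_{t\ge1}$ is precompact in $L^\infty(\R^d)$. The set $\omega$ of its limit points as $t\to\infty$ consists of nonzero radially decreasing steady states.
\end{itemize}
If {\bf (A5)} holds, then we are in case (ii), and every element of $\omega$ has compact support.
\end{theorem}

For radial solutions $y\equiv0$. The next theorem identifies the mass of the cluster in 2D.

\begin{theorem}\label{thm2}
Let $d=2$. Assume {\bf (A1)}--{\bf (A5)} and $\int\rho_\ini\ln(1+|x|)\rd x<\infty$. Then
\begin{equation}\label{logmom}
\int\rho(t,x)\ln(1+|x-y(t)|)\rd x\le C,\qquad t\ge0 .
\end{equation}
Consequently every element of $\omega$ has mass $1$, and
\[
\lim_{t\to\infty}\ \min_{\bar\rho\in\omega}\|\rho(t,y(t)+\cdot)-\bar\rho\|_{L^1\cap L^\infty}=0 .
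\]
One may replace {\bf (A5)} by the assumption that (ii) holds and every element of $\omega$ has compact support.
\end{theorem}

So in 2D a solution with finite logarithmic moment vanishes, or is tight up to translation, or has a limit point with unbounded support. The set $\omega$ is connected. It is therefore a single point in Theorem \ref{thm2} whenever the radial steady states of mass 1 are isolated.

\begin{theorem}\label{thm3}
Let $d\ge3$, assume {\bf (A1)}--{\bf (A4)}, and put $\Theta(R)=R^\nu\int_{|x|>R}\rho_\ini\rd x$. Suppose that either
\begin{itemize}
\item[(a)] $\Theta$ is unbounded, or
\item[(b)] the solution is radial and $\sup\Theta>\Lambda_0$, where $\Lambda_0$ is a constant that depends only on $W$, $m$, $d$ and an upper bound for $\|\rho\|_{L^\infty_{t,x}}$.
\end{itemize}
Then either (i) holds, or there is $\mu_*>0$ such that for every $L$,
\[
\liminf_{t\to\infty}\int_{|x-y(t)|>L}\rho(t,x)\rd x\ge\mu_* .
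\]
\end{theorem}

For instance, let $W'$ be bounded, so that $\|\rho\|_{L^\infty_{t,x}}$ is controlled by $\|\rho_\ini\|_{L^\infty}$ \cite{KZ}. Take a radial compactly supported datum with negative energy, and spread a fraction $2\Lambda_0R^{-\nu}$ of its mass uniformly over the shell $R<|x|<2R$. For large $R$ the energy is still negative. The corresponding radial solution forms a cluster and loses mass.

We now prove Theorem \ref{thm2}, assuming Theorem \ref{thm1}, the two propositions of Section \ref{sec_two}, and Lemma \ref{lem_hls}.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, we may assume that (ii) holds and that the elements of $\omega$ have compact support. The logarithmic moment is finite on bounded time intervals by \eqref{Dint} and \eqref{test}, so we only consider large $t$.

{\bf STEP 1}: the test function.

Let $K$, $z(t)$ and $F$ be as in Proposition \ref{prop_abs}, and write $s=|x-z(t)|$, $s'=|x'-z(t)|$. Choose a smooth nondecreasing $\phi$ with
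\[
\phi(s)=0\quad(s\le2K),\qquad \phi'(s)=s^{-1}+s^{-1-\kappa/4}\quad(s\ge3K),
\]
and put $u=\phi(s)$. Then $|\nabla u|\le Cs^{-1}$, $|\nabla^2u|\le Cs^{-2}$, and $u=\ln s+O(1)$ for large $s$. We will show that
\begin{equation}\label{goal}
\frac{\rd}{\rd t}\int u\rho=\int\Delta u\,\rho^m-\int\rho\,\nabla u\cdot\nabla\psi-\dot z\cdot\int\rho\,\nabla u\le CD .
\end{equation}
Together with \eqref{Dint} this gives \eqref{logmom}, and the other assertions then follow from (ii). Set
\[
\cP_\theta=\int_{s\ge K}s^{-2-\theta}\rho^m,\qquad \cN=\int_{s\ge K}s^{-2}\rho^{m+\kappa},\qquad \cG=\int_{s\ge3K}s^{-1}F\rho,
\]
and, for $\Lambda\ge1$,
\[
\cX_\Lambda=\iint_{s\ge K,\ K\le s'\le\Lambda s}s^{-\alpha}(s')^{-1}\rho\rho' .
\]

{\bf STEP 2}: the diffusion term.

For $s\ge3K$ we have $\Delta u=-\frac\kappa4s^{-2-\kappa/4}$. Using \eqref{abs1} on $K\le s\le3K$, we get
\begin{equation}\label{s2}
\int\Delta u\,\rho^m\le-\frac\kappa4\cP_{\kappa/4}+CD .
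\end{equation}
Splitting the integral at a large radius $K'$ and using \eqref{abs1} again, we also get, for every $\epsilon>0$ and large $t$,
\begin{equation}\label{PP}
\cP_{\kappa/2}\le\epsilon\cP_{\kappa/4}+C_\epsilon D .
\end{equation}

{\bf STEP 3}: the interaction term.

If $s\ge2K$ and $s'<K$, the cosine of the angle between $x-z$ and $x-x'$ is at least $1/3$. So these pairs contribute at least $\cG/3$ to $\int\rho\nabla u\cdot\nabla\psi$. Since $\nabla u=0$ for $s\le2K$, what remains after symmetrization is
\[
\iint_{K\le s'\le s}(\nabla u(x)-\nabla u(x'))\cdot\nabla W(x-x')\,\rho\rho' .
\]
For $s'\le s/2$ the kernel is at most $Cs^{-\alpha}(s')^{-1}$ in absolute value. For $s'\ge s/2$ it is at most $Cs^{-2}G(x-x')$, and we apply Lemma \ref{lem_hls} on each union of two adjacent dyadic annuli. This gives
\begin{equation}\label{s3}
-\int\rho\,\nabla u\cdot\nabla\psi\le-\frac13\cG+C\cX_1+C\cN .
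\end{equation}

{\bf STEP 4}: the motion of the cluster.

By \eqref{abs2},
\[
\Big|\dot z\cdot\int\rho\nabla u\Big|\le CD+C\iint_{s\ge3K,\ s'\ge K}F(x)(s')^{-1}\rho\rho'\le CD+\frac C\Lambda\cG+C\cX_\Lambda .
\]
Here we separated $s'\ge\Lambda s$ from $s'\le\Lambda s$, and used $F\le Cs^{-\alpha}$ in the second region. Fix $\Lambda$ so that $C/\Lambda\le1/3$.

To bound $\cX_\Lambda$, let $A_k=\{2^kK\le s<2^{k+1}K\}$, $\mu_k=\int_{A_k}\rho$ and $\Pi_k=\int_{A_k}s^{-2}\rho^m$. H\"older's inequality gives $\mu_k\le C4^k\Pi_k^{1/m}$. Since $\mu_k\le\mu_k^{m-1}$ and $\beta-2(m-1)>2\kappa$,
\[
2^{-k\alpha-l}\mu_k\mu_l\le C2^{l-k}2^{-2\kappa k}\,\Pi_k^{1-1/m}\Pi_l^{1/m}\le C2^{l-k}2^{-2\kappa k}(\Pi_k+\Pi_l).
\]
Summing over $l\le k+1+\log_2\Lambda$ gives $\cX_1\le\cX_\Lambda\le C\cP_{2\kappa}\le C\cP_{\kappa/2}$.

We now add these estimates to \eqref{s2} and \eqref{s3}, and bound $\cN$ by Proposition \ref{prop_dense}:
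\[
\frac{\rd}{\rd t}\int u\rho\le-\frac\kappa4\cP_{\kappa/4}+C\cP_{\kappa/2}+CD .
\]
By \eqref{PP} this proves \eqref{goal}.
\end{proof}

\subsection{Two estimates by the dissipation rate}\label{sec_two}

In both propositions we assume that (ii) holds and that every element of $\omega$ has compact support. The first says that mass cannot stay near the cluster without dissipating energy.

\begin{proposition}\label{prop_abs}
There are $K\ge4$ and a locally absolutely continuous curve $z(t)$ with $|z(t)-y(t)|\to0$ for which the following holds. Put
\[
s=|x-z(t)|,\qquad F(x)=\int_{|x'-z(t)|<K}W'(|x-x'|)\rho(x')\rd x' .
\]
Then $\sup_{s\ge K}\rho\to0$ as $t\to\infty$. For every $K'>K$ and all sufficiently large $t$,
\begin{gather}
\int_{K\le s\le K'}\rho\le C_{K'}D,\label{abs1}\\
|\dot z|\le CD+C\int_{s\ge3K}F\rho .\label{abs2}
\end{gather}
\end{proposition}

The second replaces a pointwise decay estimate for the density far from the cluster.

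\begin{proposition}\label{prop_dense}
Let $d=2$. For all sufficiently large $t$,
\[
\int_{s\ge K}s^{-2}\rho^{m+\kappa}\le C\int_{s\ge K}s^{-2-\kappa/2}\rho^m+CD .
\]
\end{proposition}

\section{Some lemmas}

This section uses only {\bf (A1)}, {\bf (A3)} and {\bf (A4)}.

\subsection{Basic lemmas}

\begin{lemma}\label{lem_hls}
If $0\le f\le\|\rho\|_{L^\infty_{t,x}}$ and $\int f\le1$, then
\[
\int f\,G*f\le C\int f^{m+\kappa},\qquad\|G*f\|_{L^\infty}\le C\|f\|_{L^\infty}^{m-1+\kappa}.
\]
\end{lemma}

\begin{proof}
The Hardy--Littlewood--Sobolev and H\"older inequalities give
\[
\int f\,(|x|^{-b}*f)\le C\|f\|_{L^{2d/(2d-b)}}^2\le C\|f\|_{L^1}^{1-b/d}\int f^{1+b/d},
\]
and $1+b/d=m+\kappa$. The integrable part of $G$ contributes at most $C\int f^2\le C\int f^{m+\kappa}$. For the second bound, split the convolution at distance $\|f\|_{L^\infty}^{-1/d}$.
\end{proof}

A bounded nonnegative weak solution of $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho B)$ with bounded drift $B$ is locally H\"older continuous. The constants depend only on $m$, $d$ and the bounds on $\rho$ and $B$ \cite[Theorem A]{HZ}. Hence we have:

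\begin{lemma}\label{lem_hold}
$\rho$ is uniformly H\"older continuous on $[1,\infty)\times\R^d$.
\end{lemma}

If $\rho$ is radial, this lemma and the mass constraint imply
\begin{equation}\label{raddecay}
\sup_{t\ge1,\ |x|\ge r}\rho(t,x)\to0\qquad\text{as }r\to\infty,
\end{equation}
at a rate that depends only on $W$, $m$, $d$ and the $L^\infty$ bound.

We will follow clusters through local centers of mass. Let $\zeta(t,x)\ge0$ be a cutoff function, $\mu=\int\zeta\rho>0$ and $\xi=\mu^{-1}\int x\zeta\rho$. For a unit vector $e$ put $\varphi=\zeta\,(x-\xi)\cdot e$. Then \eqref{test} gives
\begin{equation}\label{bary}
\mu\,\dot\xi\cdot e=\int\partial_t\zeta\,(x-\xi)\cdot e\,\rho+\int\Delta\varphi\,\rho^m-\iint\nabla\varphi(x)\cdot\nabla W(x-x')\,\rho\rho' .
\end{equation}
From now on $\chi$ is a fixed smooth radial function with $0\le\chi\le1$, equal to $1$ on $B_2$ and supported in $B_3$.

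\subsection{Lemmas on the clusters}

\begin{lemma}\label{lem_lim}
Let $t_n\to\infty$ and $x_n\in\R^d$. A subsequence of $\rho(t_n+t,x_n+x)$ converges locally uniformly to a steady state $\bar\rho(x)$. If $\bar\rho\ne0$, it is radially decreasing about some point $a$, and
\begin{equation}\label{prof}
\bar\rho(a)\ge\lambda_0,\qquad\bar\rho(x)\le C|x-a|^{-d},
\end{equation}
where $\lambda_0>0$ does not depend on the sequence. Moreover $q\bar\rho^{m-1}+W*\bar\rho$ equals a constant $h$ on $\{\bar\rho>0\}$. We have $h<0$ if $\bar\rho$ has compact support, and $h=0$ otherwise.
\end{lemma}

\begin{proof}
A subsequence converges by Lemma \ref{lem_hold}. The translated fields $\nabla\psi$ converge as well, since $\nabla W$ is locally integrable and vanishes at infinity. By \eqref{Dint}, the translated fluxes $\rho v$ tend to zero in $L^1((-T,T)\times\R^d)$ for every $T$. So the limit is independent of time and is a steady state.

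By \cite[Theorem 2.2]{CHVY}, a bounded integrable steady state is radially decreasing up to translation. That theorem applies whenever $W'>0$, $W'\le Cr^{1-d}$ near $0$, and $W$ and $W'$ are bounded on $[1,\infty)$. Thus $\{\bar\rho>0\}$ is a ball or $\R^d$, and $q\bar\rho^{m-1}+W*\bar\rho$ is constant there. Evaluating at the boundary of the ball, or at infinity, gives the sign of $h$.

Since $h\le0$, Lemma \ref{lem_hls} gives $q\bar\rho(a)^{m-1}\le C\bar\rho(a)^{m-1+\kappa}$. This is the first bound in \eqref{prof}. The second follows from monotonicity and $\int\bar\rho\le1$.
\end{proof}

\begin{lemma}\label{lem_cl}
There are an integer $N\ge0$, constants $K_0\geq 2$ and $\mu_0>0$, and continuous curves $y_1,\dots,y_N$, defined for large $t$, with these properties.
\begin{itemize}
\item[(a)] As $t\to\infty$, $|y_i(t)-y_j(t)|\to\infty$ for $i\ne j$, and $\sup_{|t'-t|\le T}|y_i(t')-y_i(t)|\to0$ for every $T$.
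\item[(b)] $\int_{B(y_i(t),K_0)}\rho\ge\mu_0$. Every locally uniform limit of $\rho(t_n,y_i(t_n)+\cdot)$ with $t_n\to\infty$ is a nonzero steady state centered at $0$.
\item[(c)] For every $L>0$,
\[
\limsup_{t\to\infty}\ \sup\{\rho(t,x):|x-y_i(t)|\ge L\text{ for all }i\}\le CL^{-d}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{prof}, choose $K_0$ so that every nonzero limit in Lemma \ref{lem_lim} is below $\lambda_0/4$ at distance $\ge K_0/4$ from its center. Arguing by contradiction with Lemma \ref{lem_lim}, we obtain the following for every $L$ and all large $t$. Each point of $\{\rho(t)\ge\lambda_0/2\}$ lies within distance $K_0/4$ of a point $a$ such that, whenever $|t'-t|\le1$,
\[
\rho(t',a)>\tfrac34\lambda_0,\qquad\rho(t',x)<\tfrac12\lambda_0\quad\text{for }K_0/4\le|x-a|\le L .
\]
So $\{\rho(t)\ge\lambda_0/2\}$ splits into groups of diameter at most $K_0/2$, whose mutual distances tend to infinity. For large $t$ a group can neither appear nor disappear. By Lemma \ref{lem_hold}, the unit ball about each such point $a$ carries mass at least some $\mu_0>0$. Hence the number $N$ of groups is finite and eventually constant.

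Let $y_i(t)$ be the barycenter of $(\rho-\lambda_0/2)_+$ restricted to the $i$-th group. It is continuous in $t$. Since the limits in Lemma \ref{lem_lim} are radial and independent of time, (a) and (b) follow. Finally, if $\rho(t_n,x_n)$ has a positive limit, then the limit state around $x_n$ is nonzero. Its center is a limit of $y_i(t_n)-x_n$ for some $i$, and \eqref{prof} gives (c).
\end{proof}

\subsection{A subharmonic test function}

Let $2-d<\gamma\le1/4$ and define, for $s>0$,
\[
w_\gamma(s)=s^{\gamma-2}(1-1/s)_+^{\beta q},\qquad\eta_\gamma(s)=\int_0^s(s_1-1)w_\gamma(s_1)\rd s_1 .
\]
Viewed as a radial function on $\R^d$, $\eta_\gamma$ is $C^2$, vanishes on $B_1$, and satisfies $|\nabla^2\eta_\gamma|\le Cw_\gamma$ and
\begin{equation}\label{subh}
\Delta\eta_\gamma=w_\gamma\Big[(d-2+\gamma)\Big(1-\frac1s\Big)+\frac{\beta q+1}s\Big]\ge c_\gamma w_\gamma .
\end{equation}
Given points $z_1,\dots,z_N$ with $N\ge1$ and a radius $r\ge1$, we write
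\begin{equation}\label{wdef}
\delta(x)=\min_i|x-z_i|,\qquad\ell=(\delta-r)_+,\qquad w=r^{-2}w_\gamma(\delta/r).
\end{equation}
The next lemma says that diffusion dominates away from the clusters, up to a small error.

\begin{lemma}\label{lem_sub}
Let $u\in C^2(\R^d)$ satisfy $|\nabla u|\le C_0\ell w$, $|\nabla^2u|\le C_0w$ and $\Delta u\ge w/C_0$. There is $\lambda>0$ such that, if $\rho\le\lambda$ on $\{\delta>r\}$, then
\[
\int\nabla u\cdot\rho v\ge c\int w\rho^m-Cr^{-\alpha-1-\nu}.
\]
The constants $\lambda,c,C$ depend only on $\gamma,C_0,N,W,m,d$ and the $L^\infty$ bound.
\end{lemma}

\begin{proof}
By \eqref{test}, we need to bound $\iint\nabla u(x)\cdot\nabla W(x-x')\rho\rho'$. Call a pair \emph{near} if $|x-x'|<\frac14\min\{\ell(x),\ell(x')\}$. Note that $w$ is comparable to $w(a)$ on each ball $B(a,\ell(a)/2)$.

After symmetrization, the near pairs contribute at most $C\iint_{\text{near}}w(x)G(x-x')\rho\rho'$. Take a Whitney cover of $\{\ell>0\}$ by balls $B(a,\ell(a)/8)$ such that the balls $B(a,\ell(a)/2)$ have bounded overlap. Every near pair lies in one of the larger balls. So by Lemma \ref{lem_hls} this contribution is at most $C\lambda^\kappa\int w\rho^m$.

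If the pair is not near, then $|x-x'|\ge\ell(x)/5$. The force at $x$ from all such $x'$ is at most $C\ell(x)^{-\alpha}$. By Young's inequality these pairs contribute at most
\[
C\int w\,\ell^{-\beta}\rho\le\epsilon\int w\rho^m+C_\epsilon\int w\,\ell^{-\beta q}.
\]
On $\{\delta>r\}$ we have $w\ell^{-\beta q}\le r^{-2}\delta^{-\beta q}$, and $\beta q=d+\beta+\nu$. So the last integral is at most $Cr^{d-2-\beta q}=Cr^{-\alpha-1-\nu}$. It remains to take $\epsilon$ and $\lambda$ small.
\end{proof}

\section{Proof of Theorem \ref{thm1}: at most one cluster}

Suppose $N\ge1$. Let $R(t)=\min_{i\ne j}|y_i(t)-y_j(t)|$, with $R(t)=\infty$ if $N=1$. For a large time $t_0$ put $R=\inf_{t\ge t_0}R(t)$. Attraction needs a time of order $r^{\alpha+1}$ to act over a distance $r$. This suggests the property
\begin{equation}\tag{$S_r$}
|y_i(t)-y_i(t')|\le r/4\quad\text{for all }i\text{ and all }t,t'\ge t_0\text{ with }|t-t'|\le r^{\alpha+1}.
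\end{equation}

\subsection{The motion of the clusters}

Fix $\sigma\in(0,1/4)$ with $4(\alpha+1)(d+2q)\sigma\le\nu$. For $r\ge1$ set
\[
\tau=r^{1+\sigma/2+\alpha(1+2\sigma)},\qquad L=r^{1+4(\alpha+1)\sigma}.
\]
Then
\begin{equation}\label{scales}
r^{(1+\sigma)(\alpha+1)}\le\tau\le r^{(1+2\sigma)(\alpha+1)}=r^{\alpha+1}(L/r)^{1/2},\qquad(L/r)^{d+2q}\le r^\nu .
\end{equation}
Next fix $\gamma\in(0,1/4]$, independent of $r$, so small that $(\tau/r)^\gamma\le r^{\sigma/4}$.

\begin{proposition}\label{prop_move}
There are $r_0$ and $t_1$ with the following property. Let $t_0\ge t_1$, $r\ge r_0$ and $r^{1+2\sigma}\le R$, and assume $(S_r)$. Then there are locally absolutely continuous curves $\xi_i$ on $[t_0,\infty)$ with $|\xi_i-y_i|\le7r$ and
\begin{equation}\label{ode}
\dot\xi_i=\sum_{j\ne i}k_{ij}(\xi_j-\xi_i)+\cE_i,\qquad\int_J|\cE_i|\rd t\le Cr^{1+\sigma/4}
\end{equation}
for every interval $J\subset[t_0,\infty)$ of length at most $\tau$. The coefficients satisfy $0\le k_{ij}\le C|y_i-y_j|^{-\alpha-1}$. If $W'(r)\ge cr^{-\alpha}$ for $r\geq1$, then also $k_{ij}\ge c|y_i-y_j|^{-\alpha-1}$. Moreover $(S_{r^{1+\sigma}})$ holds.
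\end{proposition}

\begin{proof}
Let $z_i$ be the piecewise linear interpolation of $y_i$ at the times $t_0+nr^{\alpha+1}$, $n\ge0$. By $(S_r)$,
\[
|z_i-y_i|\le r/4,\qquad|\dot z_i|\le r^{-\alpha}.
\]
We use the notation \eqref{wdef} with these moving points. By Lemma \ref{lem_cl}(c), $\rho$ is as small as we wish on $\{\delta>r\}$ once $r_0$ and $t_1$ are large.

Let $J=[t',t'']$ have length at most $\tau$. In STEPs 1 and 2 we assume in addition that
\begin{equation}\label{apriori}
|y_i(t)-y_i(t')|\le r^{1+\sigma}\qquad\text{for all }i\text{ and all }t\in J .
\end{equation}

{\bf STEP 1}: the pressure away from the clusters.

Put $\eta_i=\eta_\gamma(|x-z_i(t)|/r)$, and let $a_{ij}$ be the value of $\eta_i$ at time $t'$ and position $z_j(t')$. Define
\[
u=\sum_i\eta_i+\sum_j\sum_{i\ne j}\chi\Big(\frac{x-z_j}r\Big)(a_{ij}-\eta_i).
\]
On $B(z_j,2r)$, the function $u$ equals $\eta_j$ plus a constant independent of $t$. Outside the balls $B(z_j,3r)$ it equals $\sum_i\eta_i$. On $B(z_j,3r)$ and for $i\ne j$, \eqref{apriori} gives
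\[
|\eta_i-a_{ij}|+r|\nabla\eta_i|+r^2|\nabla^2\eta_i|\le Cr^\sigma(R/r)^{\gamma-1}\le Cr^{-\sigma/2}.
\]
Also $w$ is comparable to $r^{-2}$ for $2r\le\delta\le3r$. So by \eqref{subh}, if $r_0$ is large, $u$ satisfies the hypotheses of Lemma \ref{lem_sub} with $C_0$ independent of $r$. Furthermore $|\partial_tu|\le Cr^{-\alpha}\ell w$.

Since $u$ is unbounded, we subtract the time-independent function
\[
u_*(x)=\frac1\gamma\sum_i\Big(\frac{\tau+|x-z_i(t')|}r\Big)^\gamma .
\]
We have $\eta_\gamma(s)=s^\gamma/\gamma+O(1)$. Hence $|u-u_*|\le C(\tau/r)^\gamma$ on $J$, and $|\nabla u_*|\le C(\tau/r)^\gamma/\tau$. Apply \eqref{test} to $u-u_*$, and use \eqref{Dint} and Lemma \ref{lem_sub}:
\[
c\int_J\!\int w\rho^m\le C(\tau/r)^\gamma+C\tau r^{-\alpha-1-\nu}+Cr^{-\alpha}\int_J\!\int\ell w\rho .
\]
The second term on the right is bounded by \eqref{scales}. We split the last term at $\delta=L$. Where $\delta\ge L$ we have $\ell w\le r^{-1}(L/r)^{-1/2}$, so this part is bounded too. Where $\delta\le L$, Young's inequality gives
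\[
r^{-\alpha}\int_{\delta\le L}\ell w\rho\le\epsilon\int w\rho^m+C_\epsilon r^{-\alpha-1-\nu}(L/r)^{d+q}.
\]
Similarly, since $w\ge cL^{-2}$ for $2r\le\delta\le L$,
\[
r^{-\alpha-1}\int_{2r\le\delta\le L}\rho\le\int w\rho^m+Cr^{-\alpha-1-\nu}(L/r)^{d+2q-2}.
\]
By \eqref{scales}, both remainders have bounded integrals over $J$. Also $\tau L^{-\alpha}\le r$. We conclude that
\begin{equation}\label{Q}
\int_J\cQ\rd t\le Cr^{1+\sigma/4},\qquad\cQ:=r\int w\rho^m+r^{-\alpha}\int_{2r\le\delta\le L}\rho+L^{-\alpha}.
\end{equation}

{\bf STEP 2}: the centers of mass.

Let $\xi_i$ and $\mu_i$ be as in \eqref{bary}, for the cutoff $\zeta=\chi((x-z_i)/(2r))$. They do not depend on $J$. We have $\mu_i\ge\mu_0$ and $|\xi_i-y_i|\le7r$. The function $\varphi$ in \eqref{bary} is supported in $B(z_i,6r)$. It satisfies $|\nabla\varphi|\le C$ and $|\nabla^2\varphi|\le C/r$, and $\nabla\varphi=e$ on $B(z_i,4r)$. So the first two terms on the right of \eqref{bary} are $O(\cQ)$. We split the double integral according to the position of $x'$.
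\begin{itemize}
\item For $x'\in B(z_i,7r)$ we symmetrize. Pairs with both points in $B(z_i,4r)$ cancel. Pairs with both points outside $B(z_i,3r)$ give at most $Cr^{-1}\int_{3r\le\delta\le7r}\rho^m$, by Lemma \ref{lem_hls}. In the remaining pairs the points are at distance at least $r$, and one of them has $4r\le\delta\le7r$. The total is $O(\cQ)$.
\item Suppose $x'\notin B(z_i,7r)$ and $\delta(x')\ge2r$. Then $|x-x'|\ge r$, and $|x-x'|\ge L/2$ if $\delta(x')\ge L$. This part is $O(\cQ)$.
\item Suppose $x'\in B(z_j,2r)$ with $j\ne i$. The points $x\notin B(z_i,4r)$ contribute $O(\cQ)$. For $x\in B(z_i,4r)$ we have $\nabla\varphi=e$ and $x'-x=\xi_j-\xi_i+O(r)$.
\end{itemize}
Hence the equation in \eqref{ode} holds with
\[
k_{ij}=\frac1{\mu_i}\iint_{B(z_i,4r)\times B(z_j,2r)}\frac{W'(|x-x'|)}{|x-x'|}\rho\rho',\qquad|\cE_i|\le C\cQ+CrR^{-\alpha-1}.
\]
Each of the two balls carries mass between $\mu_0$ and $1$, which gives the bounds on $k_{ij}$. Since $\tau\le R^{\alpha+1}$, the bound on $\cE_i$ in \eqref{ode} follows from \eqref{Q}.

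{\bf STEP 3}: removing the assumption \eqref{apriori}.

By \eqref{ode}, for $t\in J$,
\[
|y_i(t)-y_i(t')|\le14r+C\tau R^{-\alpha}+Cr^{1+\sigma/4}\le Cr^{1+\sigma/2}\le r^{1+\sigma}/4,
\]
provided $r_0$ is large. This strictly improves \eqref{apriori}. By continuity, \eqref{apriori} and the improved bound hold on every interval of length at most $\tau$. The first inequality in \eqref{scales} now gives $(S_{r^{1+\sigma}})$.
\end{proof}

\begin{corollary}\label{cor_S}
After enlarging $t_1$, the property $(S_r)$ holds whenever $t_0\ge t_1$, $r\ge r_0$ and $r^{1+2\sigma}\le R$. In particular it holds for all $r\ge r_0$ if $N=1$.
\end{corollary}

\begin{proof}
Lemma \ref{lem_cl}(a) gives $(S_r)$ for $r_0\le r\le r_0^{1+\sigma}$. Larger radii follow by induction from Proposition \ref{prop_move}.
\end{proof}

\subsection{Collision of clusters}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf STEP 1}: $N\le1$.

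For a radial solution the curves $y_i$ are bounded, by \eqref{raddecay}. So $N\le1$ by Lemma \ref{lem_cl}(a), and $y_1\equiv0$ if $N=1$.

Otherwise $W'(r)\ge cr^{-\alpha}$ for $r\geq1$. Suppose $N\ge2$. Since $R(t)$ is continuous and tends to infinity, there are arbitrarily large $t_0$ with $R(t_0)=\inf_{t\ge t_0}R(t)=R$. Take $r=R^{1/(1+2\sigma)}$. By Corollary \ref{cor_S}, Proposition \ref{prop_move} applies.

Let $A\ge1$ be a constant to be chosen. We select a set $I$ of at least two indices and a number $M\ge1$ such that, at time $t_0$, the points $y_i$, $i\in I$, have diameter at most $MR$, and all other $y_j$ are at distance at least $AM^{\alpha+1}R$ from them. To do this, start with a closest pair and $M=1$. If some other point is too close, add it to $I$ and replace $M$ by $M+AM^{\alpha+1}$. The process ends after at most $N$ steps, so $M$ is bounded in terms of $A$, $N$ and $\alpha$.

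Consider the time interval $[t_0,t_0+T]$ with $T=A_0(MR)^{\alpha+1}$. The constant $A_0$ will be chosen first, then $A$, and then $R$ will be taken large. Since $R^{\alpha+1}/\tau=r^{3\sigma/2}$, \eqref{ode} gives
\begin{equation}\label{toterr}
\int_{t_0}^{t_0+T}|\cE_i|\rd t\le C_{A_0,A}\,r^{1+7\sigma/4}=o(R)\qquad\text{as }R\to\infty .
\end{equation}
So each $\xi_i$ moves by at most $CTR^{-\alpha}+o(R)\le CA_0M^{\alpha+1}R$. If $A$ is large compared with $A_0$, the clusters outside $I$ stay at distance at least $AMR/2$ from those in $I$.

Let $X(t)=\max_{i,j\in I}|\xi_i-\xi_j|$. For a maximizing pair $(i,j)$ and every $l\in I$,
\[
(\xi_l-\xi_i)\cdot(\xi_i-\xi_j)\le0\le(\xi_l-\xi_j)\cdot(\xi_i-\xi_j).
\]
So no interaction within $I$ increases $X$. Keeping only the interaction between $i$ and $j$, we get
\[
\dot X\le-cX^{-\alpha}+C(AMR)^{-\alpha}+2\sum_l|\cE_l| .
\]
For large $A$ this gives
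\[
\dot X\le-c_1(MR)^{-\alpha}+2\sum_l|\cE_l|\qquad\text{as long as }X\le2MR,
\]
where $c_1>0$ does not depend on $A$ or $A_0$. Since $X(t_0)\le MR+o(R)$, \eqref{toterr} shows that $X\le2MR$ on the whole interval. With $A_0=3/c_1$ we obtain $X(t_0+T)<0$, which is impossible.

{\bf STEP 2}: the alternative.

If $N=0$, Lemma \ref{lem_cl}(c) gives (i). If $N=1$, we take $y=y_1$, extended as a constant to early times. Then (ii) follows from Lemma \ref{lem_hold} and Lemma \ref{lem_cl}(b),(c).

Now assume {\bf (A5)}. Let $\bar\rho\in\omega$ in case (ii), and $\bar\rho=0$ in case (i). Along a sequence of times, translates of $\rho$ converge uniformly to $\bar\rho$. The interaction energies converge by the second bound in Lemma \ref{lem_hls}. By Fatou's lemma $E[\bar\rho]\le E[\rho_\ini]<0$, which excludes (i). Multiplying the identity for $h$ in Lemma \ref{lem_lim} by $\bar\rho$ and integrating, we find
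\[
h\int\bar\rho=2E[\bar\rho]-\frac{2-m}{m-1}\int\bar\rho^m<0 .
\]
So $h<0$, and $\bar\rho$ has compact support.
\end{proof}

\section{Proofs of Propositions \ref{prop_abs} and \ref{prop_dense}}

\subsection{Absorption by the cluster}

The argument of STEP 1 below treats each interval of a level set separately. This idea comes from the continuous Steiner symmetrization arguments of \cite{CHVY,S2D}.

\begin{proof}[Proof of Proposition \ref{prop_abs}]
The number $h=q\bar\rho(0)^{m-1}+W*\bar\rho(0)$ is continuous and negative on the compact set $\omega$. Hence $h\le-h_0<0$ on $\omega$. By \eqref{prof} and Lemma \ref{lem_hls}, $|W*\bar\rho(x)|\le C|x|^{-b}$ for $|x|\ge2$. Since $W*\bar\rho=h$ on the boundary of the support, all the supports lie in one ball. We enlarge $K_0$ so that they lie in $B_{K_0}$. Then
\begin{equation}\label{outsmall}
\sup_{|x-y(t)|\ge K_0}\rho(t,x)\to0 .
\end{equation}

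{\bf STEP 1}: the mass in an annulus.

Fix $K'>3K_0$ and use polar coordinates about $y(t)$. On $2K_0\le|x-y|\le K'$, the mass in $B(y,K_0)$ contributes at least a positive constant to the radial derivative of $\psi$. The contribution of the remaining mass tends to zero by \eqref{outsmall}. So for large $t$ this derivative is at least $2c_0>0$. On $\{\rho>0\}$ we have $\nabla p=-\nabla\psi-v$. Hence along almost every ray, where $\rho>0$,
\[
p'\le-2c_0+|v| .
\]

Let $\lambda>0$, and let $(s_1,s_2)$ be a component of $\{\rho>\lambda\}\cap(2K_0,K')$ on such a ray, with $s_2>3K_0$. If $s_1>2K_0$, then $\rho(s_1)=\lambda$, so $p(s_1)\le p(s_2)$. If $s_1=2K_0$, then $p(s_1)\le c_0K_0\le c_0(s_2-s_1)$ for large $t$, by \eqref{outsmall}. In both cases $\int_{s_1}^{s_2}|v|\ge c_0(s_2-s_1)$. By the Cauchy--Schwarz inequality,
\[
s_2-s_1\le c_0^{-2}\int_{s_1}^{s_2}|v|^2 .
\]
We sum over the components and integrate in $\lambda$ and in the direction of the ray. The polar Jacobian is bounded above and below on the annulus, so
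\begin{equation}\label{absy}
\int_{3K_0\le|x-y|\le K'}\rho\le C_{K'}D .
\end{equation}

{\bf STEP 2}: the curve $z$.

Put $K=4K_0$, and let $\tilde y$ be the piecewise linear interpolation of $y$ at integer times. By Lemma \ref{lem_cl}(a), $|\tilde y-y|\to0$ and $|\dot{\tilde y}|\le1$ for large $t$. Let $z$ be the center of mass in \eqref{bary} for $\zeta=\chi((x-\tilde y)/(3K_0))$. The elements of $\omega$ are radial, so $|z-y|\to0$. Therefore \eqref{outsmall} gives $\sup_{s\ge K}\rho\to0$, and \eqref{absy} gives \eqref{abs1}.

For large $t$, $\zeta=1$ on $\{s\le K\}$ and $\zeta=0$ on $\{s\ge3K\}$. So the first two terms on the right of \eqref{bary} are bounded by $C\int_{K\le s\le3K}\rho$. Since $|\nabla W|*\rho$ is bounded, the same bound holds for the pairs with at least one point in this annulus. Pairs with both points in $\{s<K\}$ cancel. The remaining pairs contribute at most $\int_{s\ge3K}F\rho$. Now \eqref{abs2} follows from \eqref{abs1}.
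\end{proof}

\subsection{The dense part of the far field}

\begin{proof}[Proof of Proposition \ref{prop_dense}]
Put $\epsilon(t)=\sup_{s\ge K}\rho$, which tends to zero. For $0<\lambda\le1$ let
\[
\Omega=\{x:s\ge K,\ \rho(x)>\lambda+s^{-2}\}.
\]
We claim that for large $t$, uniformly in $\lambda$,
\begin{equation}\label{dense}
\int_\Omega\rho^m\le C\lambda^{-2}D .
\end{equation}

Let $H=(p+\psi-\lambda^{m-1})_+$, a bounded function in $H^1(\R^2)$. Since $\psi<0$, on $\{H>0\}$ we have $\rho\ge c\lambda$ and $\nabla H=-v$. In particular this set has measure at most $C/\lambda$. By the Faber--Krahn inequality,
\begin{equation}\label{FK}
\int H^2\le C|\{H>0\}|\int|\nabla H|^2\le C\lambda^{-2}D .
\end{equation}

Let $x\in\Omega$. Then $s^{-2}<\rho(x)\le\epsilon(t)$, so $s\ge2K$ for large $t$. We split the integral that defines $|\psi(x)|$ into three parts.
\begin{itemize}
\item The points with $|x-x'|\ge s/2$ contribute at most $Cs^{-b}\le C\rho(x)^{m-1+\kappa}$.
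\item The points $x'\notin\Omega$ with $|x-x'|<s/2$ satisfy $\rho(x')\le\lambda+4s^{-2}\le4\rho(x)$. By Lemma \ref{lem_hls} they contribute at most $C\rho(x)^{m-1+\kappa}$.
\item The remaining points contribute at most $CG*(\rho\chi_\Omega)(x)$.
\end{itemize}
Since $p\le H+\lambda^{m-1}+|\psi|$ and $\lambda<\rho(x)$, it follows that
\[
(q-1-C\epsilon(t)^\kappa)\rho^{m-1}\le H+CG*(\rho\chi_\Omega)\qquad\text{on }\Omega .
\]
Multiply by $\rho$, integrate over $\Omega$, and use Lemma \ref{lem_hls} again. For large $t$ we obtain $\int_\Omega\rho^m\le\int_\Omega\rho H$, because $q>2$. By H\"older's inequality, $\int_\Omega\rho^m\le\int H^q\le C\int H^2$. Now \eqref{FK} proves \eqref{dense}.

On the annulus $A_k=\{2^kK\le s<2^{k+1}K\}$ we take $\lambda=2^{-k/2}$, so that $s^{-2}\le\lambda$ there. Where $\rho\le2\lambda$ we have $\rho^\kappa\le Cs^{-\kappa/2}$. The rest of $A_k$ lies in $\Omega$. By \eqref{dense} it contributes at most $C4^{-k}2^kD$ to $\int s^{-2}\rho^{m+\kappa}$. Summing over $k\ge0$ finishes the proof.
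\end{proof}

\section{Proof of Theorem \ref{thm3}: escape of mass for $d\ge3$}

We may assume that (ii) holds. Since $d\ge3$, we can take $\gamma=-1/2$ in Lemma \ref{lem_sub}. The function $\eta=\eta_{-1/2}$ is then subharmonic and \emph{bounded}. No such function exists in 2D. Let $\lambda$ be given by Lemma \ref{lem_sub} with $N=1$ for the functions $u=\eta(|x|/r)$.

In case (a), take $r_0$ and $t_1$ from Corollary \ref{cor_S}, and enlarge them according to Lemma \ref{lem_cl}(c). Translate so that $y(t_1)=0$, which keeps $\Theta$ unbounded. In case (b), take $t_1=1$ and choose $r_0$ by \eqref{raddecay}. In both cases, for $t\ge t_1$ and $r\ge r_0$,
\begin{equation}\label{trap}
t-t_1\le r^{\alpha+1}\quad\Longrightarrow\quad|y(t)|\le r/4\ \text{ and }\ \rho(t,x)\le\lambda\text{ for }|x|\ge r .
\end{equation}
In case (b), all constants below depend only on $W$, $m$, $d$ and the $L^\infty$ bound.

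{\bf STEP 1}: the tail at time $t_1$.

The function $\varphi=(1+e^{R-\sqrt{1+|x|^2}})^{-1}$ satisfies $|\nabla\varphi|+|\Delta\varphi|\le C\varphi$, uniformly in $R$. By \eqref{test}, $\int\varphi\rho(t_1)\ge e^{-Ct_1}\int\varphi\rho_\ini$. Hence
\[
\int_{|x|>R/2}\rho(t_1)\ge\tfrac12e^{-Ct_1}R^{-\nu}\Theta(R)-Ce^{-R/2}.
\]
Note that $\Theta(R)\le R^\nu$, so $\Theta(R)$ can be large only if $R$ is large. Let $\Lambda$ be a large constant, to be chosen. In case (a), and in case (b) if $\Lambda_0$ is large enough, we find $r_1=R/4\ge r_0$ with
\begin{equation}\label{tail}
\mu:=\int_{|x|>2r_1}\rho(t_1)\ge\Lambda r_1^{-\nu}.
\end{equation}

{\bf STEP 2}: an expanding ball.

Put $a=d(m-1)$ and $\theta=\beta-a=\nu(m-1)>0$. For a small $\epsilon_0$, define $r(t)$ by
\[
r(t_1)=r_1,\qquad\dot r=\epsilon\,\mu^{m-1}r^{-a-1},\qquad\epsilon:=\epsilon_0(r/r_1)^{-\theta}.
\]
Then $r(t)\to\infty$. We require $\epsilon_0\Lambda^{m-1}\ge1$. By \eqref{tail}, $\epsilon\mu^{m-1}\ge r^{-\theta}$, and so
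\begin{equation}\label{rdot}
\dot r\ge r^{-\alpha},\qquad t-t_1\le r(t)^{\alpha+1}.
\end{equation}
By \eqref{trap}, Lemma \ref{lem_sub} applies for all $t\ge t_1$, with center $0$ and radius $r(t)$. Write $s=|x|/r(t)$ and $U(t)=\int\eta(s)\rho$. Then $U(t_1)\ge\eta(2)\mu$, and
\begin{equation}\label{Udot}
\dot U\ge c\int w\rho^m-Cr^{-\alpha-1-\nu}-\frac{\dot r}r\int s\eta'(s)\rho .
\end{equation}

{\bf STEP 3}: the error terms.

By \eqref{rdot}, $r^{-\alpha-1-\nu}\le r^{-\nu}\dot r/r$. We split the last term in \eqref{Udot} at a value $s=S\ge2$. For $s\ge S$ we have $s\eta'(s)\le s^{-1/2}\le CS^{-1/2}\eta(s)$. For $s\le S$ we have $s\eta'(s)\le r^2S^2w$, and we use Young's inequality. Since $(r\dot r)^{q-1}=\epsilon^{q-1}\mu r^{-d}$, this gives
\[
\frac{\dot r}r\int s\eta'(s)\rho\le c\int w\rho^m+C\frac{\dot r}r\Big(S^{-1/2}U+\epsilon^{q-1}S^{2q+d}\mu\Big),
\]
with the same $c$ as in \eqref{Udot}. Take $S=\epsilon^{-2\vartheta}$, where $\vartheta=(q-1)/(4q+2d+1)$. Then
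\[
\dot U\ge-C\frac{\dot r}r\Big(r^{-\nu}+\epsilon^\vartheta(U+\mu)\Big).
\]
We have $\int_{r_1}^\infty r^{-\nu}\,\rd r/r\le C\mu/\Lambda$ by \eqref{tail}, and $\int_{r_1}^\infty\epsilon^\vartheta\,\rd r/r\le C\epsilon_0^\vartheta$. Choose first $\epsilon_0$ small and then $\Lambda$ large. Gr\"onwall's inequality gives $U(t)\ge\eta(2)\mu/2$ for all $t\ge t_1$.

Since $\eta$ is bounded and vanishes for $s\le1$, the mass outside $B_{r(t)}$ is at least $c\mu$ for all $t\geq t_1$. As $|y(t)|\le r(t)/4$ and $r(t)\to\infty$, the theorem follows. \qed

\end{document}
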